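\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The algorithmic threshold of the Ising $p$-spin glass for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algorithmic threshold $\ALG_p$ of the pure $p$-spin glass with Ising spins, which is the value of the extended Parisi variational problem. We prove that
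\[
p\,\ALG_p^2=2\log p+\log\log p+2+\log(4/\pi)+o(1)\qquad\text{as }p\to\infty,
\]
and we give a message passing algorithm that attains this expansion without any assumption on the existence of a minimizer. The energy of the dynamical (shattering) transition and the threshold for the soft overlap gap property have expansions with the same first two terms. The constant term places $\ALG_p$ strictly between them. Thus, for all large $p$, efficient optimization continues beyond the dynamical transition but, among Lipschitz algorithms and for even $p$, stops before the soft overlap gap threshold. For these $p$ this answers a question of El Alaoui. The proofs rest on an approximate solution of the first order optimality conditions, built from a stationary diffusion in a double well.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following variational problem. Fix a non-zero mixture $\xi(t)=\sum_{k\geq2}c_k^2t^k$ that converges in a neighborhood of $[0,1]$. Let $\sL$ be the set of right-continuous functions $\gamma:[0,1)\to[0,\infty)$ such that $\xi''\gamma$ is integrable and has finite total variation on $[0,t]$ for each $t<1$. For $\gamma\in\sL$, let $\Phi_\gamma$ solve
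\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t\Phi_\gamma+\frac{\xi''(t)}{2}\left(\partial_{xx}\Phi_\gamma+\gamma(t)(\partial_x\Phi_\gamma)^2\right)=0 & (t,x)\in(0,1)\times\R,\\
\Phi_\gamma(1,x)=|x|.
\end{cases}
\end{equation}
The facts we need about this equation are listed in Sect.~\ref{sec:appPDE}. The \emph{algorithmic threshold} of $\xi$ is
\begin{equation}\label{eq:ALG}
\ALG(\xi)=\inf_{\gamma\in\sL}\cP(\gamma),\qquad
\cP(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1t\,\xi''(t)\gamma(t)\,dt .
\end{equation}
We write $\ALG_p$ for its value in the pure model $\xi(t)=t^p$.

The problem \eqref{eq:ALG} was introduced by El Alaoui, Montanari and Sellke \cite{AMS}. It governs the optimization over $\{-1,1\}^N$ of the spin glass Hamiltonian
\[
H_N(x)=\sum_{k\geq2}\frac{c_k}{N^{(k-1)/2}}\sum_{i_1,\dots,i_k\leq N}g_{i_1\dots i_k}\,x_{i_1}\cdots x_{i_k},
\]
whose coefficients $g_{i_1\dots i_k}$ are independent standard Gaussians. If the infimum is attained, then message passing algorithms reach $H_N/N\geq\ALG(\xi)-\eps$ \cite{AMS}. For even mixtures, algorithms that are Lipschitz in the coefficients do not reach $\ALG(\xi)+\eps$ \cite{HS}.

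For spherical spins the corresponding threshold is the explicit integral $\int_0^1\sqrt{\xi''}$. For Ising spins no such formula is available, and this has made it hard to compare $\ALG$ with the geometric transitions of the model. In particular, El Alaoui \cite{EA} proved a soft overlap gap property above an explicit threshold, and left open how that threshold compares with $\ALG$, even in the pure model. We determine $\ALG_p$ for large $p$ with enough precision to decide this, and also to compare it with the dynamical transition.

\subsection{Statement of main results}
Let $Z$ be a standard Gaussian, let $\varphi$ be its density, and let $Q(x)=\mathbb P(Z>x)$. For large real $x$, define $b_x>1$ by
\begin{equation}\label{eq:bx}
2x\,b_x\,\varphi(b_x)=1 .
\end{equation}
The letter $C$ and the constants implicit in $O(\cdot)$ are universal.

\begin{theorem}\label{thm:main}
As $p\to\infty$,
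\[
\sqrt p\,\ALG_p=b_p+\frac1{b_p}+O\left(b_p^{-3}\right).
\]
In particular,
\[
p\,\ALG_p^2=2\log p+\log\log p+2+\log\frac4\pi+O\left(\frac{\log\log p}{\log p}\right).
\]
\end{theorem}

The lower bound is algorithmic, and does not require a minimizer in \eqref{eq:ALG}.

\begin{theorem}\label{thm:alg}
There is a $p_0$ such that the following holds for each $p\geq p_0$ and $\xi(t)=t^p$. There is a randomized algorithm which evaluates $\nabla H_N$ a number of times that is independent of $N$, performs $O_p(N)$ further operations, and returns $x\in\{-1,1\}^N$ such that
\[
\frac{H_N(x)}{N}\geq\frac1{\sqrt p}\left(b_p+\frac1{b_p}-\frac{C}{b_p^3}\right)
\]
with probability tending to one as $N\to\infty$.
\end{theorem}

\begin{remark}
For even $p$, Theorem \ref{thm:main} and \cite{HS} show that no Lipschitz algorithm improves on this energy, apart from the value of $C$.
\end{remark}

To state the comparison, recall two inverse temperatures of the pure model. The \emph{dynamical threshold}, at which the Gibbs measure is predicted to shatter \cite{KT,FLPR}, is
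\begin{equation}\label{eq:betad}
\beta_d=\inf\left\{\beta>0:\ q=F(\beta^2pq^{p-1})\text{ for some }q\in(0,1]\right\},\qquad
F(x)=\frac{\E\cosh(\sqrt xZ)\tanh^2(\sqrt xZ)}{\E\cosh(\sqrt xZ)} .
\end{equation}
The \emph{soft overlap gap threshold} of \cite{EA} is
\begin{equation}\label{eq:barbeta}
\bar\beta_d=\inf_{h>0}\ \frac{2\sqrt p\,\varphi(h)}{1-(1-2Q(h))^p}.
\end{equation}
At any inverse temperature $\beta$ below the static transition, the typical value of $H_N/N$ under the Gibbs measure is $\beta$. So both thresholds may be read as energies.

\begin{theorem}\label{thm:compare}
For all sufficiently large $p$,
\[
\beta_d<\ALG_p<\bar\beta_d .
\]
More precisely,
\[
\ALG_p-\beta_d=\frac{\log(4/\pi)+o(1)}{\sqrt{2p\log p}},\qquad
\bar\beta_d-\ALG_p=\frac{1-\log2+o(1)}{\sqrt{2p\log p}} .
\]
The first of these formulas also holds with $\ALG_p$ replaced by the energy guaranteed in Theorem \ref{thm:alg}.
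\end{theorem}

\begin{remark}
Each of the three energies $E$ satisfies $pE^2=2\log p+\log\log p+2+\log\kappa+o(1)$, with
\[
\kappa=\frac\pi4\ \text{ for }\beta_d,\qquad \kappa=\frac4\pi\ \text{ for }\ALG_p,\qquad \kappa=\frac{e^2}{\pi}\ \text{ for }\bar\beta_d .
\]
The first two terms therefore cannot order them. We have not made the lower bound on $p$ explicit, and we do not treat small $p$.
\end{remark}

\subsubsection{Mixed models}
Theorem \ref{thm:main} is a special case of bounds that hold for general mixtures. Define two effective degrees,
\begin{equation}\label{eq:degrees}
d=\frac{\xi''(1)}{\xi'(1)},\qquad K=\frac{2\sqrt{\xi'(1)}}{\int_0^1\sqrt{\xi'(t)}\,dt}.
\end{equation}
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\xi'(t)\geq\xi'(1)\,t^{d},\qquad t\in[0,1],
\end{equation}
and hence $K\leq d+2$. In the pure model $d=p-1$ and $K=p+1$.

\begin{theorem}\label{thm:mixed}
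There is a universal $K_0$ such that every mixture with $K\geq K_0$ satisfies
\[
\frac1d\left(b_d+\frac1{b_d}-\frac C{b_d^3}\right)\leq\frac{\ALG(\xi)}{\sqrt{\xi'(1)}}\leq\frac1K\left(b_K+\frac1{b_K}+\frac C{b_K^3}\right).
\]
\end{theorem}

\begin{remark}
The two sides agree up to the error terms when $d-K=O(1)$. An example is $\xi(t)=(1+t)^k+(1-t)^k-2$, a multiple of the mixture associated with Max-$k$-NAE-SAT. Here $d=(k-1)/2$ and $K=(k+1)/2+o(1)$.
\end{remark}

\subsection{Outline of the proofs and discussion}
This subsection is heuristic, and the proofs do not depend on it.

\subsubsection{An approximate solution of the optimality conditions}
Let $X_t$ be the diffusion with $X_0=0$, drift $\xi''\gamma\,\partial_x\Phi_\gamma$ and diffusivity $\xi''$. The first order condition for \eqref{eq:ALG} asks that
\begin{equation}\label{eq:FOC}
\E\left[(\partial_x\Phi_\gamma)^2(t,X_t)\right]=t
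\end{equation}
on the support of $\gamma$ \cite{AMS}. (For its positive temperature counterpart, see \cite{Chen,JT}.) We look for an approximate solution in the family
\[
\gamma(t)=\frac{b}{2\sqrt{\xi'(t)}},\qquad b>0,
\]
for which \eqref{eq:PDE} is scale invariant in the time $r=\xi'(t)$. For large $b$ one expects $\partial_x\Phi_\gamma\approx\tanh(\gamma x)$. Then $X/\sqrt r$, viewed in the time $\log r$, is close to a stationary diffusion with wells at $\pm b$.

This diffusion changes wells at a rate of about $b\varphi(b)/2$, so the left side of \eqref{eq:FOC} is about $(r/p)^{2b\varphi(b)}$ in the pure model. The right side equals $(r/p)^{1/(p-1)}$. To leading order, the whole family of conditions \eqref{eq:FOC} thus reduces to the single equation \eqref{eq:bx}.

\subsubsection{The entropy argument}
For the upper bound we evaluate $\cP$ on this family. In self-similar variables, \eqref{eq:PDE} becomes a semilinear equation whose solution grows exponentially. We bound the growth by following an exponential moment of the solution. The argument closes provided that the logarithmic Sobolev constant of one well is less than twice the Gaussian constant.

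\subsubsection{The spectral argument}
For the lower bound we take $\sigma$ to be the sign of the stationary diffusion at a terminal time. Its Doob martingale satisfies \eqref{eq:FOC} with ``$\geq$'' in place of ``$=$'', and this is enough for weak duality. By reversibility, both this constraint and the resulting energy are matrix elements of the generator. We compute them with a resolvent estimate.

\subsubsection{Plan of the paper}
Sect.~\ref{sec:background} discusses earlier work. Sect.~\ref{sec:diffusion} contains the estimates on the diffusion. The upper and lower bounds are proved in Sects.~\ref{sec:upper} and \ref{sec:lower}. Sect.~\ref{sec:algorithm} constructs the algorithm, and Sect.~\ref{sec:compare} compares the thresholds. Sect.~\ref{sec:appendix} is an appendix.

\section{Background and earlier results}\label{sec:background}

If $\gamma$ is required to be non-decreasing, then \eqref{eq:ALG} becomes the Parisi formula for the limit of $\max H_N/N$, due in this form to Auffinger and Chen \cite{AC17}. Efficient algorithms based on the Parisi formula were found by Subag \cite{Subag} for spherical spins and by Montanari \cite{Mon} for the Sherrington--Kirkpatrick model. They led to \eqref{eq:ALG} and to the matching hardness theorem of Huang and Sellke \cite{HS}. The same constant governs local algorithms for sparse random constraint satisfaction problems of large degree, with the pure model corresponding to Max-$p$-XORSAT. See \cite{JMSS,CHM} for the precise statements and their hypotheses.

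Information on the value of $\ALG_p$ has been mostly numerical or qualitative. El Alaoui and Montanari \cite{EM} solved \eqref{eq:ALG} numerically for $p=2,3$. Gamarnik, Jagannath and K\i z\i lda\u g \cite{GJK} proved a multiple overlap gap property at any fixed positive energy once $p$ is large, so that stable algorithms achieve a vanishing fraction of the optimum. Anschuetz, Gamarnik and Lu \cite{AGL} obtained bounds on the scale $\sqrt{\log p/p}$ for certain quantum algorithms on Max-$p$-XORSAT, and reported the numerical fit $\ALG_p\approx\sqrt{3.530\log p/p}$. Theorem \ref{thm:main} shows that the asymptotic constant is $2$, with lower order terms that are large for moderate $p$. We are not aware of an earlier determination of the asymptotics of $\ALG_p$.

The threshold $\beta_d$ comes from the physics literature \cite{KT,FLPR}, where it is found to be asymptotic to $\sqrt{2\log p/p}$. Shattering for large $p$ was proved in \cite{GJK} for $\sqrt{\log2}<\beta<\sqrt{2\log 2}$. El Alaoui \cite{EA} extended this down to $(1+\eps)\sqrt{2\log p/p}$. His tool is the soft overlap gap property: above $\bar\beta_d$, a typical sample from the Gibbs measure has no point of comparable energy in some range of distances from it. He deduced that a Lipschitz algorithm which reaches such energies must return exceptional points, and noted that this conclusion is of most interest when $\bar\beta_d$ lies below the algorithmic threshold. By Theorem \ref{thm:compare}, the opposite inequality holds in the pure model for large $p$.

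In several random constraint satisfaction problems, the best known algorithms stop at the shattering transition to leading order in a large parameter \cite{ACO}. For small parameters they are known to pass it; see, e.g., \cite{ZK}. Theorem \ref{thm:compare} identifies the order at which the two thresholds separate in the Ising $p$-spin model.

Several of our tools are standard. The control interpretation of the Parisi equation goes back to \cite{AC15}, and the duality in Lemma \ref{lem:duality} is a form of the one in \cite{AMS}. The use of message passing with martingale iterates is due to \cite{Mon,AMS}. Differentiating an $L^q$ norm along a flow and applying a logarithmic Sobolev inequality is Gross's method \cite{Gross}. The picture behind the spectral argument is the classical one of metastability \cite{BdH}, though we prove the estimates we need directly.

\section{A diffusion in a double well}\label{sec:diffusion}

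In this section we introduce the diffusion and prove three estimates for it. Throughout, $b\geq b_0$, where $b_0$ is a large universal constant. Set
\begin{equation}\label{eq:nu}
m(y)=\tanh\frac{by}2,\qquad
\nu(y)=\rho\cosh^2\!\Big(\frac{by}2\Big)e^{-y^2/2},\qquad
\rho=\frac{2\varphi(b)}{1+e^{-b^2/2}} .
\end{equation}
Then $\nu$ is a probability density, and $\nu'/\nu=bm-y$. We also write $\nu$ for the corresponding measure, and $\ip{\cdot,\cdot}$ and $\|\cdot\|$ refer to $L^2(\nu)$. The diffusion
\begin{equation}\label{eq:SDE}
dU_s=\tfrac12\left(b\,m(U_s)-U_s\right)ds+dW_s
\end{equation}
is reversible with respect to $\nu$. Its generator is $-A$, where
\[
Af=-\tfrac12f''-\tfrac12(bm-y)f',\qquad \ip{f_1,Af_2}=\tfrac12\ip{f_1',f_2'} .
\]
The operator $A$ is self-adjoint and non-negative, and its kernel consists of the constants. Since $m''=-bmm'$, we have the following formula for $Am$. We also name the difference between $\sgn$ and $m$:
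\[
g=Am=\frac{by}4\sech^2\frac{by}2,\qquad \zeta=\sgn-m,\qquad D=\ip{m,g}.
\]

\subsection{Gaussian integrals}
Call a function $w$ \emph{localized} if $|w(y)|\leq2(1+b|y|)e^{-b|y|}$ for all $y$. Both $g$ and $\zeta$ are localized. We will use the bounds
\begin{equation}\label{eq:nubounds}
\tfrac14\rho\, e^{b|y|-y^2/2}\leq\nu(y)\leq\rho\, e^{b|y|-y^2/2}.
\end{equation}

\begin{lemma}\label{lem:integrals}
We have
\[
\|\zeta\|^2\leq\frac{2\rho}b,\qquad
D=\frac{\rho b}2\left(1+O(b^{-2})\right),\qquad
\int\frac{b|y|}2|\zeta|\,d\nu\leq\frac{\rho b}2\left(1+b^{-2}\right).
\]
Moreover, $\|w\|^2\leq C\rho/b$ for every localized $w$.
\end{lemma}

\begin{proof}
For $y>0$, multiplying $\zeta^2$, $g$ and $\zeta$ by $\cosh^2(by/2)$ gives $e^{-by}$, $by/4$ and $(1+e^{-by})/2$ respectively. The three integrals are therefore equal to
\[
2\rho\int_0^\infty e^{-by-y^2/2}dy,\qquad
\frac{\rho b}2\int_0^\infty y\,m(y)\,e^{-y^2/2}dy,\qquad
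\frac{\rho b}2\int_0^\infty y(1+e^{-by})e^{-y^2/2}dy .
\]
Now use $0\leq1-m(y)\leq2e^{-by}$ and $\int_0^\infty ye^{-by}dy=b^{-2}$. The last claim follows from \eqref{eq:nubounds}.
\end{proof}

\subsection{A resolvent estimate}
Let $G=(1+2A)^{-1}$. On localized functions, $G$ gains a factor of $b^{-2}$.

\begin{lemma}\label{lem:resolvent}
If $w$ is localized, then $\ip{w,Gw}\leq C\rho/b^3$.
\end{lemma}

\begin{proof}
The quantity $\ip{w,Gw}^{1/2}$ is the supremum of $\ip{w,f}$ over all $f$ with $\|f\|^2+\|f'\|^2\leq1$. Fix such an $f$. By symmetry it suffices to bound the integral over $y>0$. By Cauchy--Schwarz and \eqref{eq:nubounds},
\[
\Big|\int_1^\infty wf\,d\nu\Big|^2\leq C\rho\int_1^\infty(1+by)^2e^{-by}dy\leq C\rho\,be^{-b}.
\]
For $y\in[0,1]$ let $J(y)=\int_0^yw\,d\nu$, so that $|J(y)|\leq C\rho\,y(1+by)$. Then
\[
\int_0^1wf\,d\nu=J(1)f(1)-\int_0^1Jf'\,dy .
\]
On $[0,2]$ we have $\nu(y)\geq\rho e^{by}/C$. Hence
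\[
f(1)^2\leq2\int_1^2(f^2+f'^2)\,dy\leq \frac{Ce^{-b}}{\rho},
\]
so that $|J(1)f(1)|^2\leq C\rho\, b^2e^{-b}$. Finally,
\[
\Big|\int_0^1Jf'\,dy\Big|^2\leq\int_0^1\frac{J^2}{\nu}\,dy\leq C\rho\int_0^1y^2(1+by)^2e^{-by}dy\leq\frac{C\rho}{b^3}.\qedhere
\]
\end{proof}

\subsection{A logarithmic Sobolev inequality for even functions}
For a probability density $f$ with respect to $\nu$, write $\Ent f=\int f\log f\,d\nu$. The Gaussian constant in the next inequality would be $1/2$. What matters later is that the constant is less than $1$.

\begin{lemma}\label{lem:LSI}
If $f$ is an even, positive, $C^1$ probability density with respect to $\nu$, then
\[
\Ent f\leq\frac89\int\frac{f'^2}{f}\,d\nu .
\]
\end{lemma}

\begin{proof}
Under $\nu$, the density of $|y|$ is $\nu_+(y)=\omega(y)/(1+e^{-b^2/2})$ for $y>0$, where
\[
\omega(y)=\varphi(y-b)(1+e^{-by})^2=\varphi(y-b)+\varphi(y+b)+2e^{-b^2/2}\varphi(y).
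\]
Let $V$ be its distribution function, and let $I=\varphi\circ Q^{-1}$. The increasing map that sends the standard Gaussian to $\nu_+$ has derivative $I(V(y))/\nu_+(y)$ at the preimage of $y$. By the Gaussian logarithmic Sobolev inequality \cite{Gross}, it suffices to show that
\begin{equation}\label{eq:lip}
I(V(y))\leq\tfrac43\,\nu_+(y),\qquad y>0 .
\end{equation}
The function $I$ is concave on $[0,1]$, symmetric about $1/2$, and zero at $0$. It follows that, for $x\geq0$ and $a\geq1$,
\begin{equation}\label{eq:concave}
\min(u,1-u)\leq aQ(x)\quad\Longrightarrow\quad I(u)\leq a\varphi(x).
\end{equation}

If $y\geq b$, then $1-V(y)\leq(1+e^{-by})^2Q(y-b)$. So $I(V(y))\leq\omega(y)$ by \eqref{eq:concave}, and \eqref{eq:lip} holds.

Now let $0<y\leq b$. Integrating the second expression for $\omega$ gives $V(y)\leq Q(b-y)+2y\varphi(b)$. The Mills ratio bound $\varphi(x)\leq(1+x)Q(x)$ for $x\geq0$ gives
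\[
\varphi(b)=e^{-by+y^2/2}\varphi(b-y)\leq(1+b)e^{-by+y^2/2}Q(b-y).
\]
Put $z=by\in(0,b^2]$. By \eqref{eq:concave}, $I(V(y))\leq a\varphi(y-b)$, with
\[
a=1+2(1+b^{-1})\,z\,e^{-z+z^2/(2b^2)}=1+2ze^{-z}+o(1).
\]
The error tends to zero as $b\to\infty$, uniformly in $z$. To see this, treat $z\leq\sqrt b$ directly, and use $z^2/(2b^2)\leq z/2$ for larger $z$. On the other hand,
\[
\tfrac43(1+e^{-z})^2-(1+2ze^{-z})\geq\tfrac13-2\left(z-\tfrac43\right)e^{-z}\geq\tfrac13-2e^{-7/3}>0.13 .
\]
Thus $(1+e^{-b^2/2})\,a\leq\frac43(1+e^{-z})^2$ for large $b$, which is \eqref{eq:lip}.
\end{proof}

\section{The entropy argument}\label{sec:upper}

In this section we prove the upper bound in Theorem \ref{thm:mixed}. It follows by taking $b=b_K$ in the next proposition, since $2\varphi(b_K)=1/(Kb_K)$.

\begin{proposition}\label{prop:upper}
For every mixture $\xi$ and every $b\geq b_0$,
\[
\ALG(\xi)\leq2\varphi(b)\left(1+\frac C{b^2}\right)\sqrt{\xi'(1)}+\frac b2\int_0^1\sqrt{\xi'(t)}\,dt .
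\]
\end{proposition}

Replacing $(\xi,\gamma)$ by $(c^2\xi,\gamma/c)$ multiplies $\cP$ by $c$. We may therefore assume in this section that $\xi'(1)=1$.

\subsection{Self-similar variables}
For $\eta\in(0,1)$, let
\[
\gamma_\eta(t)=\frac{b}{2\sqrt{\xi'(t)}}\,\mathbf 1_{t\geq\eta}.
\]
This belongs to $\sL$. For $t\geq\eta$, the function $\Phi_{\gamma_\eta}(t,\cdot)$ does not depend on $\eta$. Writing $r=\xi'(t)=e^{-\tau}$, we may thus define $w$ on $[0,\infty)\times\R$ by
\[
\Phi_{\gamma_\eta}(t,\sqrt r\,y)=\frac b2\left(1-\sqrt r\right)+\frac{2\sqrt r}{b}\,w(\tau,y).
\]
It is even in $y$ and satisfies $|w_y|\leq b/2$. Substituting in \eqref{eq:PDE} gives
\[
w_\tau=\tfrac12w_{yy}-\tfrac12yw_y+\tfrac12w_y^2+\tfrac12w-\tfrac18b^2,\qquad w(0,y)=\tfrac12b|y| .
\]
Let $\ell(y)=\log(2\cosh(by/2))$ and $v=w-\ell$. Since $\ell'=bm/2$ and $\ell''+\ell'^2=b^2/4$,
\begin{equation}\label{eq:v}
v_\tau=-Av+\tfrac12v_y^2+\tfrac12v+\tfrac12S,\qquad v(0,y)=v_0(y)=-\log(1+e^{-b|y|}),
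\end{equation}
where $S(y)=\ell(y)-\frac{by}2m(y)$. The functions $S$ and $v_0$ are localized, so they are bounded by a universal constant. They satisfy
\begin{equation}\label{eq:Sv}
S+v_0=\frac{b|y|}2|\zeta| .
\end{equation}

\subsection{Growth of an exponential moment}
Define
\[
\Lambda(\tau)=\frac1{10}\log\int e^{10v(\tau,y)}\,d\nu(y).
\]

\begin{lemma}\label{lem:growth}
We have $\displaystyle\limsup_{\tau\to\infty}e^{-\tau/2}\Lambda(\tau)\leq\frac{\rho b}2\left(1+\frac C{b^2}\right)$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:PDE}, on compact subintervals of $\tau>0$ the functions $v_y$ and $v_{yy}$ are bounded, while $v$ and $v_\tau$ grow at most linearly in $y$. As $\nu$ has Gaussian tails, $\Lambda$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. We may also differentiate under the integral and integrate by parts, for almost every $\tau$.

Let $f=e^{10(v-\Lambda)}$. This is an even probability density, and $\int fv\,d\nu=\Lambda+\frac1{10}\Ent f$. By \eqref{eq:v},
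\[
\Lambda'=\int fv_\tau\,d\nu=-\frac92\int fv_y^2\,d\nu+\frac12\Lambda+\frac1{20}\Ent f+\frac12\int fS\,d\nu .
\]
Lemma \ref{lem:LSI} gives $\int fv_y^2\,d\nu\geq\frac9{800}\Ent f$. Therefore
\[
\Lambda'\leq\frac12\Lambda+\frac12\left(\int fS\,d\nu-\frac1{800}\Ent f\right)\leq\frac12(\Lambda+S_*),\qquad
S_*=\frac1{800}\log\int e^{800S}d\nu ,
\]
where the second step is the Gibbs variational principle. It follows that
\[
\Lambda(\tau)+S_*\leq e^{\tau/2}\left(\Lambda(0)+S_*\right).
\]
Since $S$ and $v_0$ are uniformly bounded, the inequality $\log x\leq x-1$ and Taylor's theorem give
\[
\Lambda(0)+S_*\leq\int(v_0+S)\,d\nu+C\left(\|v_0\|^2+\|S\|^2\right).
\]
By \eqref{eq:Sv} and Lemma \ref{lem:integrals}, this is at most $\rho b/2+C\rho/b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $r=\xi'(\eta)=e^{-\tau}$. On $[0,\eta]$, equation \eqref{eq:PDE} for $\gamma_\eta$ is a heat equation, so $\Phi_{\gamma_\eta}(0,0)\leq\Phi_{\gamma_\eta}(\eta,0)+\sqrt r$. An integration by parts gives
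\[
\frac12\int_0^1t\,\xi''\gamma_\eta\,dt=\frac b2\left(1-\eta\sqrt r-\int_\eta^1\sqrt{\xi'}\,dt\right).
\]
Hence
\[
\cP(\gamma_\eta)\leq\frac2b\,e^{-\tau/2}w(\tau,0)+\sqrt r+\frac b2\int_0^1\sqrt{\xi'}\,dt .
\]
By the bound on $w_y$ and Jensen's inequality,
\[
w(\tau,0)\leq\int w(\tau,y)\,d\nu+\frac b2\int|y|\,d\nu\leq\Lambda(\tau)+C_b,
\]
where $C_b$ does not depend on $\tau$. Let $\eta\to0$, so that $\tau\to\infty$. Lemma \ref{lem:growth} and the bound $\rho\leq2\varphi(b)$ complete the proof.
\end{proof}

\section{The spectral argument}\label{sec:lower}

We now turn to the lower bound. Let $(U_s)_{s\in\R}$ be the stationary solution of \eqref{eq:SDE}. Set
\[
\sigma=\sgn U_0,\qquad
\widetilde B_r=\int_{-\infty}^{\log r}e^{s/2}\,dW_s,\qquad
\Gamma(\tau)=\ip{\sgn,e^{-\tau A}\sgn}.
\]
Then $(\widetilde B_r)_{r\geq0}$ is a standard Brownian motion. We first estimate $\Gamma$ and $\E[\sigma\widetilde B_1]$. We then choose $b$ and apply duality.

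\subsection{The autocorrelation and the energy}

\begin{lemma}\label{lem:auto}
There is a universal constant $C_1$ such that $\Gamma(\tau)\geq e^{-\delta-\lambda\tau}$ for all $\tau\geq0$, where
\[
\delta=\frac{2\rho}b+\frac{C_1\rho}{b^3},\qquad \lambda=D+\frac{C_1\rho}{b^3}.
\]
\end{lemma}

\begin{proof}
Let $K_\tau=\int_0^\tau e^{-sA}ds$, so that $(1-e^{-\tau A})m=K_\tau g$. Expanding $\sgn=m+\zeta$ gives
\[
1-\Gamma(\tau)=\ip{\sgn,(1-e^{-\tau A})\sgn}\leq\tau D+2\ip{\zeta,K_\tau g}+\|\zeta\|^2 .
\]
For $x>0$ we have $(1-e^{-\tau x})/x\leq(\tau+2)/(1+2x)$. Hence $0\leq K_\tau\leq(\tau+2)G$ as operators. By Cauchy--Schwarz and Lemmas \ref{lem:integrals} and \ref{lem:resolvent},
\[
1-\Gamma(\tau)\leq\frac{2\rho}b+\tau D+C(1+\tau)\frac{\rho}{b^3}.
\]
For $\tau\leq b^2$ the right side is at most $C\rho b^3$, and the square of this is at most $\rho/b^3$ for large $b$. Since $-\log(1-x)\leq x+x^2$ for small $x\geq0$, the same bound holds for $-\log\Gamma(\tau)$ on $[0,b^2]$, with a larger $C$.

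By the spectral theorem, $\Gamma$ is the Laplace transform of a probability measure. For $\tau\geq b^2$, Jensen's inequality therefore gives
\[
-\log\Gamma(\tau)\leq-\frac{\tau}{b^2}\log\Gamma(b^2)\leq\tau\left(D+\frac{C\rho}{b^3}\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:energy}
We have $\E[\sigma\widetilde B_1]=2\rho+2bD+O(\rho/b^2)$.
\end{lemma}

\begin{proof}
It\^o's formula for $e^{s/2}U_s$ gives
\[
\widetilde B_1=U_0-\frac b2\int_0^\infty e^{-\tau/2}m(U_{-\tau})\,d\tau .
\]
By reversibility, $\E[\sigma m(U_{-\tau})]=\ip{\sgn,e^{-\tau A}m}$. Since $\frac12\int_0^\infty e^{-\tau/2}e^{-\tau A}d\tau=G$ and $Gm=m-2Gg$, we obtain
\[
\E[\sigma\widetilde B_1]=\ip{\sgn,y-bGm}=\ip{\sgn,y-bm}+2b\ip{\sgn,Gg}.
\]
The first term on the right equals $-2\int_0^\infty\nu'(y)\,dy=2\rho$. For the second,
\[
\ip{\sgn,Gg}=\ip{Gm,g}+\ip{\zeta,Gg}=D-2\ip{g,Gg}+\ip{\zeta,Gg}.
\]
This is $D+O(\rho/b^3)$ by Lemma \ref{lem:resolvent} and Cauchy--Schwarz.
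\end{proof}

\subsection{The choice of parameters}
Given $T>0$, change time by setting
\[
\cF_r=\sigma\left(U_s:s\leq\log(r/T)\right),\qquad B_r=\sqrt T\,\widetilde B_{r/T},\qquad M_r=\E[\sigma\,|\,\cF_r],\qquad q(r)=\E M_r^2 .
\]
Then $B$ is a standard $(\cF_r)$-Brownian motion. For $r\geq T$ we have $M_r=\sigma$ and $q(r)=1$. For $r=Te^{-\tau}\leq T$, we have
\begin{equation}\label{eq:q}
M_r=(e^{-\tau A}\sgn)(U_{-\tau}),\qquad q(r)=\Gamma(2\tau).
\end{equation}
In particular $q$ is continuous. Also $q(0+)=0$, because $\sgn$ is orthogonal to the kernel of $A$.

\begin{proposition}\label{prop:construction}
Let $\xi$ be a mixture for which $d$ exceeds a universal constant. Then there are $b\geq b_0$ and $T\in(0,\xi'(1))$ such that
\begin{equation}\label{eq:feasible}
\xi'(q(r))>r\quad\text{for all }r\in(0,T],
\end{equation}
and
\begin{equation}\label{eq:value}
\E[\sigma B_T]\geq\frac{\sqrt{\xi'(1)}}{d}\left(b_d+\frac1{b_d}-\frac C{b_d^3}\right).
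\end{equation}
\end{proposition}

\begin{proof}
The rate $\lambda$ from Lemma \ref{lem:auto} is a positive continuous function of $b$. By Lemma \ref{lem:integrals},
\[
2\lambda=\rho b\left(1+O(b^{-2})\right)=2b\varphi(b)\left(1+O(b^{-2})\right).
\]
For large $d$ we can thus choose $b\geq b_0$ with $2\lambda=1/d$, and $b\to\infty$ as $d\to\infty$. The derivative of $\log(b\varphi(b))$ is $-b+1/b$, so comparison with \eqref{eq:bx} gives $b=b_d+O(b_d^{-3})$. We also have
\[
\rho d=\frac1b+O(b^{-3}),\qquad \frac{\delta d}2=\frac1{b^2}+O(b^{-4}).
\]
Take $T=\xi'(1)\exp(-\delta d-b^{-4})$. By \eqref{eq:q} and Lemma \ref{lem:auto}, $q(r)\geq e^{-\delta}(r/T)^{1/d}$ for $r\leq T$. Then \eqref{eq:jensen} gives
\[
\xi'(q(r))\geq\xi'(1)e^{-\delta d}\,\frac rT>r .
\]
By Lemma \ref{lem:energy} and $2D=1/d+O(\rho/b^3)$,
\[
\frac{d\,\E[\sigma B_T]}{\sqrt{\xi'(1)}}=\left(1-\frac1{b^2}+O(b^{-4})\right)\left(b+\frac2b+O(b^{-3})\right)=b+\frac1b+O(b^{-3}).\qedhere
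\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mixed} and \ref{thm:main}}

\begin{lemma}\label{lem:duality}
If $T<\xi'(1)$ and \eqref{eq:feasible} holds, then $\ALG(\xi)\geq\E[\sigma B_T]$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:PDE}, it suffices to bound $\cP(\gamma)$ from below when $\gamma$ is a step function. Put $N_t=M_{\xi'(t)}$. Since $\xi'$ is strictly increasing, \eqref{eq:feasible} implies that $\E N_t^2\geq t$ for all $t\in(0,1]$. Define
\[
X_t=\int_0^t\xi''(s)\gamma(s)N_s\,ds+B_{\xi'(t)} .
\]
By It\^o's formula and \eqref{eq:PDE}, the drift of $\Phi_\gamma(t,X_t)$ is
\[
\xi''\gamma\left(N_t\,\partial_x\Phi_\gamma-\tfrac12(\partial_x\Phi_\gamma)^2\right)\leq\tfrac12\xi''\gamma N_t^2 .
\]
Hence $\Phi_\gamma(0,0)\geq\E|X_1|-\frac12\int_0^1\xi''\gamma\,\E N_t^2\,dt$. As $\sigma$ is $\cF_T$-measurable and takes values $\pm1$,
\[
\E|X_1|\geq\E[\sigma X_1]=\int_0^1\xi''\gamma\,\E N_t^2\,dt+\E[\sigma B_T].
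\]
We conclude that
\[
\cP(\gamma)\geq\E[\sigma B_T]+\frac12\int_0^1\xi''\gamma\left(\E N_t^2-t\right)dt\geq\E[\sigma B_T].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
The upper bound was proved in Sect.~\ref{sec:upper}. Since $d\geq K-2$, the lower bound follows from Proposition \ref{prop:construction} and Lemma \ref{lem:duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the pure model $\xi'(1)=p$, $d=p-1$ and $K=p+1$. Since $b_{p\pm1}=b_p+O(1/p)$, the first claim follows from Theorem \ref{thm:mixed}. Squaring it gives $p\,\ALG_p^2=b_p^2+2+O(b_p^{-2})$. Equation \eqref{eq:bx} reads $b_p^2=2\log p+\log b_p^2+\log(2/\pi)$, so
\[
b_p^2=2\log p+\log\log p+\log\frac4\pi+O\left(\frac{\log\log p}{\log p}\right).\qedhere
\]
\end{proof}

\section{The algorithm}\label{sec:algorithm}

In this section $\xi(t)=t^p$, and we prove Theorem \ref{thm:alg}. The strict inequality in \eqref{eq:feasible} allows a message passing iteration to follow the martingale $M$ to its end in finitely many steps.

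\subsection{State evolution}
Let $f_j:\R^{j+1}\to[-1,1]$, $j\geq0$, be smooth Lipschitz functions. Let $Z^0$ be uniform on $[0,1]$. Let $(Z^j)_{j\geq1}$ be a centered Gaussian sequence, independent of $Z^0$, whose covariance is defined recursively by
\begin{equation}\label{eq:SE}
\E[Z^{j+1}Z^{k+1}]=\xi'\left(\E[F_jF_k]\right),\qquad F_j=f_j(Z^0,\dots,Z^j).
\end{equation}
Let $z^0\in\R^N$ have independent uniform coordinates, independent of $H_N$. Write $x^j=f_j(z^0,\dots,z^j)$, with $f_j$ applied coordinatewise, and iterate
\begin{equation}\label{eq:AMP}
z^{j+1}=\nabla H_N(x^j)-\sum_{k=1}^j\xi''\left(\E[F_jF_{k-1}]\right)\E\left[\frac{\partial f_j}{\partial z^k}(Z^0,\dots,Z^j)\right]x^{k-1}.
\end{equation}

\begin{fact}[{\cite[Proposition 3.1]{AMS}}]\label{fact:SE}
Suppose that $|\psi(u)-\psi(u')|\leq L(1+|u|+|u'|)|u-u'|$ for some $L$. Then $\frac1N\sum_{i\leq N}\psi(z_i^0,\dots,z_i^j)\to\E\psi(Z^0,\dots,Z^j)$ in probability as $N\to\infty$.
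\end{fact}

In the pure model this determines the energy of every iterate.

\begin{lemma}\label{lem:euler}
For each $j$, we have $H_N(x^j)/N\to\E[F_jZ^{j+1}]$ in probability.
\end{lemma}

\begin{proof}
By homogeneity, $pH_N(x)=x\cdot\nabla H_N(x)$ and $t\xi''(t)=(p-1)\xi'(t)$. So by \eqref{eq:AMP} and Fact \ref{fact:SE}, $pH_N(x^j)/N$ converges to
\[
\E[F_jZ^{j+1}]+(p-1)\sum_{k=1}^j\xi'\left(\E[F_jF_{k-1}]\right)\E\frac{\partial f_j}{\partial z^k}.
\]
By \eqref{eq:SE} and Gaussian integration by parts, the sum equals $\E[F_jZ^{j+1}]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}
Take $b$ and $T$ from Proposition \ref{prop:construction}, and fix $\eps>0$. We will reach the energy $\E[\sigma B_T]-3\eps$. Taking $\eps=p^{-1/2}b_p^{-3}$ then proves the theorem, by \eqref{eq:value}.

\subsubsection*{The time steps}
Choose $r_{-1}>0$ small, and set $r_j=\xi'(q(r_{j-1}))$ for $j\geq0$. Since $q(0+)=0$, we can arrange that $r_{-1}<T$ and $r_0<\min(T,\eps^2)$. By \eqref{eq:feasible}, the sequence increases strictly as long as it stays in $(0,T]$. By continuity of $q$, it cannot converge to a point of $(0,T]$. So there is a first $n\geq1$ with $r_n\geq T$, and $r_{-1}<r_0<\dots<r_n$.

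\subsubsection*{Measurable non-linearities}
Let $Z^1$ be a centered Gaussian of variance $r_0$, independent of $U$. Put
\[
Z^{j+1}=Z^1+B_{r_j}-B_{r_0},\qquad 0\leq j\leq n .
\]
Let $\Omega$ consist of the path of $U$ up to time $\log(r_0/T)$, together with the Brownian bridges of $B$ over the intervals $[r_{j-1},r_j]$ for $1\leq j\leq n$. Then $\Omega$ is independent of $(Z^1,\dots,Z^{n+1})$.

The drift in \eqref{eq:SDE} is Lipschitz, so $U$ is determined by its past and the subsequent noise. Hence, for $0\leq j\leq n+1$, the variable $M_{r_{j-1}}$ is a measurable function of $\Omega$ and $Z^1,\dots,Z^j$. Since $\Omega$ takes values in a Polish space, we may realize it as a Borel function of a uniform variable $Z^0$. This gives Borel functions $f_j$ with values in $[-1,1]$ such that
\[
F_j=f_j(Z^0,\dots,Z^j)=M_{r_{j-1}},\qquad 0\leq j\leq n+1 .
\]
In particular $F_{n+1}=\sigma$. As $M$ is a martingale, for $0\leq j\leq n$ and $j\leq k\leq n+1$ we have
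\begin{equation}\label{eq:cov}
\xi'\left(\E[F_jF_k]\right)=\xi'(q(r_{j-1}))=r_j .
\end{equation}
Thus $Z^1,\dots,Z^{n+1}$ obey the recursion \eqref{eq:SE}, and their covariance is non-degenerate.

Define $Z^{n+2}$ by one more step of \eqref{eq:SE}. By \eqref{eq:cov}, it has the same covariances with $Z^1,\dots,Z^{n+1}$ as $Z^{n+1}$ does. Its conditional mean given $Z^0,\dots,Z^{n+1}$ is therefore $Z^{n+1}$, and
\begin{equation}\label{eq:final}
\E[F_{n+1}Z^{n+2}]=\E\left[\sigma(B_{r_n}-B_{r_0})\right]\geq\E[\sigma B_T]-\eps .
\end{equation}

\subsubsection*{Smoothing and rounding}
Approximate each $f_j$, in $L^2$ of the law of $(Z^0,\dots,Z^j)$, by smooth Lipschitz functions with values in $[-1,1]$. We claim that the covariances which \eqref{eq:SE} assigns to the approximations converge to those above.

Suppose this holds for $Z^1,\dots,Z^j$, where $0\leq j\leq n+1$. The limiting covariance is non-degenerate, so the laws of $(Z^0,\dots,Z^j)$ converge in total variation. As the functions are bounded, $\E[F_jF_k]$ then converges for each $k\leq j$. This proves the claim by induction.

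In the same way, $\E(1-|F_{n+1}|)^2$ converges to $0$. The conditional mean of $Z^{n+2}$ is a linear combination of $Z^1,\dots,Z^{n+1}$ with converging coefficients, so $\E[F_{n+1}Z^{n+2}]$ converges to the left side of \eqref{eq:final}.

Run \eqref{eq:AMP} with one of these approximations, and return the vector $x$ of signs of the coordinates of $x^{n+1}$, with ties broken arbitrarily. If the approximation is close enough, then Lemma \ref{lem:euler} gives
\[
H_N(x^{n+1})/N\geq\E[\sigma B_T]-2\eps
\]
with probability tending to one. By Fact \ref{fact:SE}, we can also make the limit of $|x-x^{n+1}|^2/N$ as small as we like. The standard bound on the injective norm of a Gaussian tensor shows that $|\nabla H_N|\leq C_p\sqrt N$ on $[-1,1]^N$ with probability tending to one. Hence rounding costs at most $\eps$. The algorithm uses $n+1$ gradients, and neither $n$ nor the non-linearities depend on $N$.\qed

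\section{Comparison of the thresholds}\label{sec:compare}

It remains to expand $\beta_d$ and $\bar\beta_d$. Both are given by one-dimensional minimization problems of the form treated in Lemma \ref{lem:min} of the appendix.

\begin{lemma}\label{lem:thresholds}
As $p\to\infty$,
\begin{align*}
p\beta_d^2&=2\log p+\log\log p+2+\log(\pi/4)+o(1),\\
p\bar\beta_d^2&=2\log p+\log\log p+4-\log\pi+o(1).
\end{align*}
\end{lemma}

\begin{proof}
We begin with $\beta_d$. Let
\[
\theta(x)=1-F(x)=e^{-x/2}\,\E\sech(\sqrt xZ),
\]
which is decreasing in $x$. For even $f$ with $\int(1+y^2)|f|\,dy<\infty$, the dispersive estimate \cite[Lemma 5.2]{JT} gives $\sqrt x\,\E f(\sqrt xZ)=(2\pi)^{-1/2}\int f+O_f(1/x)$. Since $\int\sech=\pi$, we get $\theta(x)\sim\sqrt{\pi/2}\;x^{-1/2}e^{-x/2}$.

Parametrize the solutions in \eqref{eq:betad} by $x=\beta^2pq^{p-1}$. This yields
\[
p\beta_d^2=\inf_{x>0}\Psi_p(x),\qquad \Psi_p(x)=x\,(1-\theta(x))^{1-p}.
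\]
We check the hypotheses of Lemma \ref{lem:min}. From $\sech z\geq e^{-z^2/2}$ and Jensen's inequality we have $F(x)\leq1-e^{-x}\leq x$. So $\Psi_p(x)\geq F(1)^{2-p}$ for $x\leq1$, which gives (i). Condition (ii) is Bernoulli's inequality. When $x-x_p$ is bounded we have $p\theta(x)=O(1/\log p)$, so (iii) holds with $a=0$. The lemma with $c^2=\pi/2$ gives the first expansion.

For $\bar\beta_d$, put $x=h^2$. Now let $\theta(x)=2Q(h)\sim\sqrt{2/\pi}\;x^{-1/2}e^{-x/2}$, and write $q=1-\theta(x)$. Then
\[
p\bar\beta_d^2=\inf_{x>0}\Psi_p(x),\qquad
\Psi_p(x)=\left(\frac{\varphi(h)}{Q(h)}\right)^2\left(\frac{p\,\theta(x)}{1-q^p}\right)^2 .
\]
For $x\leq1$ we have $\Psi_p(x)\geq(2p\varphi(1))^2$, which gives (i). The first factor in $\Psi_p$ is at least $x$, and it equals $x+2+o(1)$ as $x\to\infty$. For the second factor, Chebyshev's sum inequality gives
\[
p-\sum_{j=0}^{p-1}q^j=\theta\sum_{j=0}^{p-1}(p-1-j)q^j\geq\frac{(p-1)\theta}2\sum_{j=0}^{p-1}q^j .
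\]
Thus $p\theta/(1-q^p)\geq1+(p-1)\theta/2$, and (ii) follows. When $x-x_p$ is bounded, the second factor is $1+p\theta+O(\log^{-2}p)$, so (iii) holds with $a=2$. The lemma with $c^2=2/\pi$ gives the second expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
By Theorem \ref{thm:main} and Lemma \ref{lem:thresholds},
\[
p\left(\ALG_p^2-\beta_d^2\right)\to2\log\frac4\pi,\qquad
p\left(\bar\beta_d^2-\ALG_p^2\right)\to2-2\log2 .
\]
Both limits are positive. All three energies are asymptotic to $\sqrt{2\log p/p}$, which gives the formulas for the differences. The energy in Theorem \ref{thm:alg} differs from $\ALG_p$ by $O(p^{-1/2}(\log p)^{-3/2})$, and this proves the last claim.
\end{proof}

\section{Appendix}\label{sec:appendix}

Sect.~\ref{sec:appPDE} records the properties of \eqref{eq:PDE} that were used above. Sect.~\ref{sec:appmin} contains the calculus lemma used in Sect.~\ref{sec:compare}.

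\subsection{The Parisi equation}\label{sec:appPDE}
For a step function $\gamma$, equation \eqref{eq:PDE} is solved by the Cole--Hopf transformation, and the solution is smooth between the jumps of $\gamma$ for $t<1$. The solution for general $\gamma\in\sL$ is obtained by continuity. The following is established in \cite[Section 6.1]{AMS}.

\begin{fact}\label{fact:PDE}
The map $\gamma\mapsto\Phi_\gamma$ is continuous from $\sL$, with the metric $\int_0^1\xi''|\gamma-\tilde\gamma|\,dt$, to the uniform norm, and step functions are dense in $\sL$. Each $\Phi_\gamma$ is continuous, is even in $x$, and satisfies $|\partial_x\Phi_\gamma|\leq1$. For $t_0<1$, the derivatives $\partial_t\Phi_\gamma$ and $\partial_{xx}\Phi_\gamma$ are bounded on $[0,t_0]\times\R$, and \eqref{eq:PDE} holds almost everywhere. The function $\Phi_\gamma(t,\cdot)$ depends only on the restriction of $\gamma$ to $[t,1)$.
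\end{fact}

\subsection{A minimization lemma}\label{sec:appmin}

\begin{lemma}\label{lem:min}
Let $\theta$ be positive and continuous on $[1,\infty)$, with $\theta(x)\sim c\,x^{-1/2}e^{-x/2}$ as $x\to\infty$ for some $c>0$. Put
\[
x_p=2\log p+\log\log p+\log(c^2/2).
\]
Let $a\geq0$, and suppose that the functions $\Psi_p:(0,\infty)\to\R$ satisfy:
\begin{enumerate}
\item[(i)] $\inf_{x\leq1}\Psi_p(x)/\log p\to\infty$;
\item[(ii)] $\Psi_p(x)\geq x+(p-1)x\theta(x)$ for $x\geq1$;
\item[(iii)] $\Psi_p(x)=x+a+px\theta(x)+o(1)$, uniformly when $x-x_p$ stays bounded.
\end{enumerate}
Then $\inf\Psi_p=x_p+a+2+o(1)$.
\end{lemma}

\begin{proof}
Write $x=x_p+z$. For bounded $z$ we have $px\theta(x)=2e^{-z/2}+o(1)$. So by (iii),
\[
\Psi_p(x)=x_p+a+z+2e^{-z/2}+o(1).
\]
The minimum of $z+2e^{-z/2}$ is $2$, attained at $z=0$.

It remains to show that we may restrict to bounded $z$. By (i) and (ii), we may assume that $x\geq1$ and $z\leq a+3$. The function $\sqrt x\,e^{-x/4}$ decreases for $x\geq2$. Hence there are $c',c''>0$, independent of $p$, such that for $1\leq x\leq x_p$,
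\[
(p-1)x\theta(x)\geq c'p\sqrt{x_p}\,e^{-x_p/2}e^{-z/4}\geq c''e^{-z/4}.
\]
By (ii), $\Psi_p(x)\geq x_p+z+c''e^{-z/4}$ in this range. This exceeds $x_p+a+3$ once $z$ is below a fixed negative constant.
\end{proof}

\end{document}
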